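# Logarithmic stability of random walks on a locally compact group, without unimodularity or densities

Claude

*Autonomous unpublished manuscript*

**Résumé.** Sur tout groupe localement compact à base dénombrable et compactement engendré, l'ordre de grandeur du logarithme des probabilités de transition est le même pour toutes les lois symétriques adaptées ayant un moment exponentiel. Deux exemples montrent que ni le logarithme ni le moment exponentiel ne peuvent être évités.

**Abstract.** On any second countable, compactly generated, locally compact group, the logarithm of the transition probabilities has the same order for all symmetric adapted laws with an exponential moment. The group need not be unimodular and the laws may be singular. Two examples show that neither the logarithm nor the exponential moment can be avoided once unimodularity or the existence of a density is given up.

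## 1. Introduction

Pittet and Saloff-Coste [13] showed that all symmetric generating laws with a second moment on a finitely generated group have the same return probability, up to constant factors in value and in time. Gretete [6, Théorème 2] extended this to compactly generated locally compact groups under two hypotheses: the group is unimodular, and the laws have bounded densities that are bounded below on a generating neighbourhood of the identity. For symmetric laws, the general comparison results of [1, 14] also require unimodularity and densities. Outside this framework, the results known to us treat particular classes, such as Lie groups [16], $p$-adic groups [12] and Euclidean motion groups [15].

We remove both hypotheses. If $\mu$ and $\nu$ are symmetric adapted probability measures with an exponential moment, and $V$ is a relatively compact neighbourhood of the identity, then
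$$C^{-1}\mu^{*2n}(V)^{C}\le \nu^{*2n}(V)\le C\,\mu^{*2n}(V)^{1/C}.$$
In continuous time, the same holds uniformly for the translates $xV$ with $|x|\le t$. For the right-hand inequality, $\mu$ needs only a second moment (Theorem 1).

Compared with [6], we lose a power and ask for a stronger moment. Theorem 2 shows that both changes are forced by dropping either one of the two hypotheses. Varopoulos [16] already found that polynomial decay exponents on non-unimodular Lie groups can depend on the diffusion. In our examples, even a polynomial correction does not restore stability.

In place of traces, we show that an integral of the form $\int u^2h^{-2\varepsilon}$ decreases when $u$ and $h$ solve two different heat equations. This combines the weighted estimates of Davies [4] and Grigor'yan [7] with Moser's logarithmic estimate [11]. Similar functionals are used for reaction-diffusion systems [10]. Singular laws are handled by a rounding procedure in the spirit of the discretization of Lyons and Sullivan [9].

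## 2. Notation

Let $G$ be a second countable locally compact group, generated by a compact symmetric neighbourhood $K$ of the identity $e$. Let $|\cdot|$ be the associated word length. We fix a **right** Haar measure $\lambda$, also written $dx$. The symbols $\|\cdot\|$ and $(\cdot|\cdot)$ refer to $L^2(\lambda)$. "Neighbourhood" always means relatively compact Borel neighbourhood of $e$.

The positive constants $c,C$ may change from line to line. They may depend on the group, the measures and the neighbourhoods, but not on time, on points of $G$, or on the small parameter $\varepsilon$.

Let $\mu$ be a probability measure on $G$, and $\check\mu$ its image under inversion. It is *symmetric* if $\check\mu=\mu$, and *adapted* if its support generates a dense subsemigroup. It has an *exponential moment* if $\int e^{a|g|}d\mu(g)<\infty$ for some $a>0$. We write $\mu^n$ for $\mu^{*n}$ and put
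$$\bar\mu=\tfrac12(\delta_e+\mu),\qquad \mu_t=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}\mu^n,\qquad \hat\mu_t=\int_0^\infty e^{-r}\mu_{t+r}\,dr=\mu_t*\sum_{n\ge0}2^{-n-1}\mu^n .$$
The translations $R_sw(x)=w(xs)$ are unitary. We set
$$R_\mu=\int R_s\,d\mu(s),\qquad \Delta_\mu=I-R_\mu,\qquad \mathcal E_\mu(w)=(\Delta_\mu w|w)=\tfrac12\int\|w-R_sw\|^2d\mu(s).$$
If $\mu$ is symmetric, the map $(x,s)\mapsto(xs,s^{-1})$ preserves $\lambda\otimes\mu$. This is what "by symmetry" refers to below.

**Lemma 1.** *Let $\mu$ be adapted and let $V$ be a neighbourhood.*

*(i) For every compact set $\Omega$ there is $k$ such that $\inf_{z\in\Omega}\bar\mu^k(zV)>0$.*

*(ii) There are $A,k$ with the following property. For each $g\in G$, with $n=|g|$, there are random variables $S_1,\dots,S_n\in K^3$, each of law at most $A\bar\mu^k$, such that $S_1\cdots S_n\in gK$.*

*(iii) We have $\hat\mu_0(gV)\ge e^{-C(1+|g|)}$, and $\mu_t(gV)\ge e^{-Ct}$ for $t\ge\max(1,|g|)$.*

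**Proof.** (i) Cover $\Omega$ by finitely many sets $z_iO$, where $O$ is open and $O^{-1}O\subset V$. Each $zV$ with $z\in\Omega$ contains one of them, and all of them are charged by $\bar\mu^k$ for large $k$.

(ii) Choose $A,k$ with $\bar\mu^k(zK)\ge1/A$ for $z\in K^2$. Take $e=g_0,\dots,g_n=g$ with $g_i\in g_{i-1}K$. Given $\gamma=S_1\cdots S_{i-1}\in g_{i-1}K$, draw $S_i$ from $\bar\mu^k$ conditioned on $\gamma^{-1}g_iK$.

(iii) The same construction gives $\bar\mu^{kn}(gK)\ge A^{-n}$. By (i), $\bar\mu^j(gV)\ge e^{-C(1+n)}$ for some $j\le C(1+n)$. Now use $\bar\mu^j\le2^{j+1}\hat\mu_0$ and $\mu_t\ge e^{-2t}(2t)^j\bar\mu^j/j!$. $\square$

For adapted $\mu$, the function $h_t=h_t^{\mu,V}:x\mapsto\hat\mu_t(x^{-1}V)$ therefore satisfies
$$\partial_th_t=-\Delta_\mu h_t,\qquad R_\mu h_t\le2h_t,\qquad e^{-t-C(1+|x|)}\le h_t(x)\le1. \tag{1}$$
In particular $|\partial_t\log h_t|\le1$.

If $\mu$ has an exponential moment, then $R_\mu$ has norm less than $2$ on $L^2(e^{a|x|}dx)$ for small $a>0$. Hence $t\mapsto h_t$ is $C^1$ with values in that space. Together with (1), this justifies the integrations and differentiations of Section 4 for small $\varepsilon$.

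### 2.1. Comparison up to a power

We write $\nu\lesssim\mu$ if, for all neighbourhoods $V,V'$, there are $c,C$ such that
$$\nu_t(xV)\le C\big(\mu_t(xV')+e^{-t}\big)^c\qquad(t>0,\ x\in G).$$
This relation is transitive.

**Proposition 1.** *Let $\mu$ and $\nu$ be adapted.*

*(i) Suppose that for all neighbourhoods $V_0,V_1$ there is $\varepsilon>0$ with*
$$\sup_{t\ge0}\int (h_t^{\nu,V_1})^2\,(h_t^{\mu,V_0})^{-2\varepsilon}dx<\infty .$$
*Then $\nu\lesssim\mu$.*

*(ii) If $\mu,\nu$ are symmetric and $\nu\lesssim\mu$, then $\nu^{2n}(V)\le C\mu^{2n}(V')^c$ for all $n\ge1$.*

**Proof.** Given $V,V'$, choose $V_0$ symmetric with $V_0^2\subset V'$, and choose $V_1\supset V_0V$.

(i) On the set $V_0x^{-1}$, which has measure $\lambda(V_0)$, we have $h_t^{\nu,V_1}\ge\frac12\nu_t(xV)$ and $h_t^{\mu,V_0}\le\hat\mu_t(xV')$. Hence $\nu_t(xV)\le C\hat\mu_t(xV')^\varepsilon$.

The Poisson weights $p_t(j)=e^{-t}t^j/j!$ satisfy $\sum_jp_{t+r}(j)^2/p_t(j)=e^{r^2/t}$. By Cauchy–Schwarz, $\mu_{t+r}(B)\le e^{r/2}\mu_t(B)^{1/2}$ for every Borel set $B$ and $0\le r\le t$. Thus $\hat\mu_t(B)\le2\mu_t(B)^{1/2}+e^{-t}$, which proves (i).

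(ii) Put $a_j=(R_\mu^j1_{V_0}|1_{V_0})$ and $b_j=(R_\nu^j1_{V_1}|1_{V_1})$. If $V_2$ is a neighbourhood with $V_2^2\subset V_0$, then
$$c\mu^j(V_2)\le a_j\le C\mu^j(V'),\qquad c\nu^j(V)\le b_j\le C\nu^j(V_1^{-1}V_1).$$
Therefore $\sum p_t(j)b_j\le C(\sum p_t(j)a_j+e^{-t})^c$. Take $t=4n$.

By the spectral theorem, $a_j\le a_{2i}$ and $b_j\le b_{2i}$ whenever $j\ge2i$. So the left-hand sum is at least $cb_{8n}$, and the right-hand sum is at most $a_{2n}+Ce^{-cn}$. Jensen's inequality gives $b_{8n}\ge cb_{2n}^4$ and $a_{2n}\ge a_0(a_2/a_0)^n$, where $a_2>0$. It follows that $b_{2n}\le Ca_{2n}^c$. $\square$

## 3. A rounding property

The Dirichlet form of a singular measure need not dominate that of a density. To get around this, we round the steps of a walk with a density to steps available to $\mu$, and carry the remainder over to the next step. We need the rounded step to be exactly symmetric and the remainder to be exactly stationary.

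Let $\kappa$ be the normalized restriction of $\lambda+\check\lambda$ to $K^7$. It is a symmetric probability measure.

**Proposition 2.** *Let $\mu$ be symmetric and adapted. There are random variables $S\in K^{17}$ and $W\in K$, with laws $\sigma$ and $\pi$, such that:*

*(a) $\sigma$ is symmetric, and $SW$ has law $\pi*\kappa*\kappa*\check\pi$;*

*(b) $\sigma\le A\bar\mu^k$ for some $A$ and $k$.*

**Proof.** Write $\|\cdot\|_1$ for the total variation norm. Choose an open symmetric neighbourhood $O\subset K$ with $\|\delta_v*\kappa-\kappa\|_1\le\frac14$ for $v\in O$. Put $O_z=zO\cap Oz$. By compactness, there is a neighbourhood $O'$ with $zO'\subset O_z$ for all $z\in K^{16}$. Lemma 1(i) then gives $\bar\mu^k(O_z)\ge1/A$ for these $z$.

Given a probability measure $\pi$ on $O$, draw $z\in K^{16}$ from the symmetric law $\pi*\kappa^2*\check\pi$. Then draw $S$ from $\bar\mu^k$ conditioned on $O_z$, and put $W=S^{-1}z\in O$. The law of $S$ is at most $A\bar\mu^k$. It is symmetric because $O_{z^{-1}}=O_z^{-1}$.

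Let $\Psi(\pi)$ be the law of $W$. It is the image of $\pi*\kappa^2*\check\pi$ under a fixed Markov kernel, so
$$\|\Psi(\pi)-\Psi(\pi')\|_1\le2\|(\pi-\pi')*\kappa\|_1=2\Big\|\int(\delta_v*\kappa-\kappa)\,d(\pi-\pi')(v)\Big\|_1\le\tfrac12\|\pi-\pi'\|_1 .$$
Take for $\pi$ the fixed point of this contraction. $\square$

To a pair $(S,W)\in K^{17}\times K$ satisfying (a) we associate
$$f=\kappa*\check\pi*\kappa,\qquad \Pi=R_\pi R_\kappa,\qquad \Gamma(b)=\Pi\Big(\int(R_gb-b)^2df(g)\Big).$$
We say that $f$ is *attached* to every symmetric adapted $\mu$ for which (b) holds. Note that $f$ need not be symmetric.

For $v\in K$ we have $\delta_{v}*\kappa\ge c\lambda|_{K^6}$. Moreover $\kappa*\lambda|_{K^6}\ge c\lambda|_{K^{11}}$. Indeed, if $z_1\in K^6$ and $z_2\in K^5$, then $z_1z_2=(z_1y)(y^{-1}z_2)$ is a factorization in $K^7\cdot K^6$ for every $y\in K$. Consequently
$$\delta_y*\kappa\le Cf\qquad(y\in K^4). \tag{2}$$
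In particular, the compactly supported measure $f$ is adapted.

For a continuous function $B$, put $\operatorname{osc}B(x)=\sup_{xK^{18}}B-\inf_{xK^{18}}B$. Fix $g_1,\dots,g_J$ with $K^{18}\subset\bigcup_jg_jK$.

**Lemma 2.** *Let $b$ be a locally bounded Borel function.*

*(i) If $x\mapsto a(x)\sup_{x\Omega}|b|$ is integrable for every compact set $\Omega$, then*
$$|(a|\Pi\Delta_fb)|\le2\iint\big(a(x)-a(xs)\big)_+\operatorname{osc}(R_\kappa b)(x)\,d\sigma(s)\,dx .$$

*(ii) If $B=R_\kappa b$ or $B=(R_\kappa b^2)^{1/2}$, then*
$$\operatorname{osc}B(x)^2\le C\sum_{j=1}^J\inf_{s\in g_jK}\Gamma(b)(xs).$$

*(iii) The functions $H_t=h_t^{f,V}$ satisfy $H_t(xy)\le CH_t(x)$ for $y\in K$.*

**Proof (for (i), compare with the estimates for centered densities in [5]).**

(i) Put $B=R_\kappa b$. By (a), $-\Pi\Delta_fb(x)=\mathbb E[B(xSW)-B(xW)]$. Hence
$$-(a|\Pi\Delta_fb)=\mathbb E\int\big(a(xS^{-1})-a(x)\big)B(xW)\,dx.$$
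By symmetry of $\sigma$, the right side is unchanged if we subtract $\frac12B(x)+\frac12B(xS^{-1})$ from $B(xW)$. The three points $xW$, $x$, $xS^{-1}$ lie both in $xK^{18}$ and in $xS^{-1}K^{18}$. Thus
$$|(a|\Pi\Delta_fb)|\le\iint|a(xs)-a(x)|\min\big(\operatorname{osc}B(x),\operatorname{osc}B(xs)\big)\,d\sigma(s)\,dx,$$
and we conclude by symmetry.

(ii) For $y\in K^3$ and $v\in K$, (2) gives
$$\int\big(b(xyg)-b(xv)\big)^2d\kappa(g)\le C\int\big(b(xvg)-b(xv)\big)^2df(g).$$
The left side is at least $(B(xy)-b(xv))^2$ in the first case, and at least $(B(xy)-|b(xv)|)^2$ in the second. Integrate over $v\in K$ against $\pi*\kappa$, which charges $K$. We find that $B$ oscillates by at most $C\Gamma(b)(x)^{1/2}$ on $xK^3$.

If $y\in g_jK$ and $y'\in yK$, then $y,y'\in sK^3$ for every $s\in g_jK$. Every point of $K^{18}$ is joined to $e$ by at most $18$ such steps inside $K^{18}$. This gives (ii).

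(iii) Applying (2) twice gives $\delta_y*f\le Cf*f$. Write $\hat f_t=\frac12e^{-t}\delta_e+f*\alpha$, where $\alpha$ is a positive measure. Then $R_yH_t\le\frac12e^{-t}R_y1_V+CR_fH_t$. By (1), $R_fH_t\le2H_t$ and $R_y1_V\le CH_0\le Ce^tH_t$. $\square$

## 4. Invariance of the transition probabilities

### 4.1. Comparison with an attached measure

Let $\mu$ be symmetric and adapted, and let $f$ be attached to $\mu$. By Lemma 1 and the inequality $\bar\mu^k\le2\bar\mu^{k+1}$, we can fix $A$ and $\xi=\bar\mu^k$ such that $A\xi$ dominates:

- the measure $\sigma$;
- the laws of the variables $S_i$ of Lemma 1(ii);
- some probability measures $\beta_j$ carried by $g_jK$, for $1\le j\le J$.

The triangle inequality gives $\mathcal E_\xi\le k^2\mathcal E_\mu$. For $g\in G$ we write $n=|g|$, $\gamma_0=e$, $\gamma_i=S_1\cdots S_i$ for $i\le n$, and $\gamma_{n+1}=g$. Then $\gamma_{i+1}\in\gamma_iK^3$.

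We shall also use the following consequence of $w^2\le2(R_sw)^2+2(w-R_sw)^2$. For bounded $F\ge0$,
$$\int w^2R_sF\,dx\le2\int w^2F\,dx+2\|F\|_\infty\|w-R_sw\|^2. \tag{3}$$

**Proposition 3.** *If $\mu$ has an exponential moment, then $\mu\lesssim f$.*

**Proof.** Put
$$\phi=\log h_t^{f,V_0},\qquad \Phi=\Pi\phi,\qquad w=e^{-\varepsilon\Phi}h_t^{\mu,V_1},\qquad \omega=\operatorname{osc}(R_\kappa\phi),$$
and let $\mathcal E=\mathcal E_\mu(w)$ and $\mathcal I=\int w^2\Gamma(\phi)\,dx$.

By Lemma 2(iii), $|R_g\phi-\phi|\le C|g|$. So $\Phi-\phi$, $\Gamma(\phi)$ and $\omega$ are bounded uniformly in $t$. By Proposition 1(i), it suffices to show that $\|w\|$ is non-increasing for small $\varepsilon$. By symmetry,
$$\tfrac12\tfrac{d}{dt}\|w\|^2=-\mathcal E-\varepsilon\int w^2\partial_t\Phi\,dx+\iint w\,R_gw\,\big[\cosh\big(\varepsilon(R_g\Phi-\Phi)\big)-1\big]\,d\mu(g)\,dx. \tag{4}$$

*Step 1: the time derivative.* Lemma 2(ii) gives $\omega^2\le C\sum_jR_{\beta_j}\Gamma(\phi)$. By (3),
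$$\int w^2\omega^2dx\le C(\mathcal I+\mathcal E). \tag{5}$$
We have $\partial_t\phi=\int(e^{R_g\phi-\phi}-1)\,df(g)$, and the exponent is bounded on the support of $f$. Hence $\partial_t\Phi\ge-\Pi\Delta_f\phi+c\Gamma(\phi)$. Apply Lemma 2(i) with $a=w^2$, noting that $(w^2-R_sw^2)_+\le2w|w-R_sw|$. With (5) and Cauchy–Schwarz, we get
$$\int w^2\partial_t\Phi\,dx\ge c\,\mathcal I-C\sqrt{\mathcal E(\mathcal I+\mathcal E)} .$$

*Step 2: the last term of (4).* The value $\Phi(x)$ is an average of $R_\kappa\phi$ over $xK$, so $|R_g\Phi-\Phi|\le\sum_{i=0}^nR_{\gamma_i}\omega$. Also $\mathbb E\|w-R_{\gamma_i}w\|^2\le Cn^2\mathcal E$ for $i\le n$. By (3) and (5),
$$\int w^2(R_g\Phi-\Phi)^2dx\le C(1+|g|)^4(\mathcal I+\mathcal E).$$
Now use $2wR_gw\le w^2+R_gw^2$, symmetry, and $\cosh y-1\le y^2e^{|y|}$. The last term of (4) is at most
$$C\varepsilon^2(\mathcal I+\mathcal E)\int(1+|g|)^4e^{C\varepsilon|g|}d\mu(g),$$
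and this integral stays bounded for small $\varepsilon$.

*Final step.* Altogether,
$$\tfrac12\tfrac d{dt}\|w\|^2\le-\tfrac12\mathcal E-c\varepsilon\mathcal I+C\varepsilon^2(\mathcal I+\mathcal E),$$
which is non-positive for small $\varepsilon$. $\square$

**Proposition 4.** *If $\mu$ has a second moment, then $f\lesssim\mu$.*

**Proof.** Put $h=h_t^{\mu,V_0}$, $U=h_t^{f,V_1}$, and
$$\rho=h^{-\varepsilon},\qquad B=(R_\kappa U^2)^{1/2},\qquad \bar B=(\Pi U^2)^{1/2},\qquad \omega=\operatorname{osc}B,\qquad \eta=\rho\bar B .$$
The value $\bar B(x)$ lies between the extrema of $B$ on $xK$. Lemma 2(iii) gives $\bar B\ge cU$. By Proposition 1(i), it suffices to show that $\|\eta\|$ is non-increasing for small $\varepsilon$.

Let $\theta(x,s)=\sqrt{h(xs)/h(x)}-1$, and for a probability measure $\alpha$ let $\Theta_\alpha(x)=\int\theta(x,s)^2d\alpha(s)$. By (1), $\Theta_{\mu^j}\le1+2^j$. For $p=1,2$, the inequalities $1-e^{-y}\le y$ and $\log(1+\theta)\le\theta$ give
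$$\big(\rho(x)^p-\rho(xs)^p\big)_+\le2p\,\varepsilon\,\rho(x)^p\,|\theta(x,s)|. \tag{6}$$
Set $\mathcal E=\mathcal E_\mu(\eta)$, $\mathcal I=\int\eta^2\Theta_\mu\,dx$ and $\mathcal D=\int\rho^2\Gamma(U)\,dx$. Since $\partial_t\Pi U^2=-\Pi\Delta_fU^2-\Gamma(U)$, we have
$$\tfrac d{dt}\|\eta\|^2=-2\varepsilon\int\eta^2\,\partial_t\log h\,dx-(\rho^2|\Pi\Delta_fU^2)-\mathcal D. \tag{7}$$

*Step 1: the logarithmic estimate.* We have $\partial_t\log h=\Theta_\mu+2\int\theta\,d\mu$. Write $r=1+\theta$. By symmetry,
$$\iint\eta(x)^2r\,d\mu\,dx=\tfrac12\iint\big(\eta(x)^2r+\eta(xs)^2r^{-1}\big)\,d\mu\,dx\ge(R_\mu\eta|\eta).$$
Hence $\int\eta^2\partial_t\log h\,dx\ge\mathcal I-2\mathcal E$.

*Step 2: two local bounds.* We claim that
$$\int\eta^2\Theta_\xi\,dx\le C(\mathcal I+\mathcal E),\qquad \|\rho\omega\|^2\le C\mathcal D. \tag{8}$$
The identity $\theta(x,ss')=\theta(x,s)+\theta(xs,s')+\theta(x,s)\theta(xs,s')$ gives
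$$\Theta_{\mu*\alpha}\le3(1+\|\Theta_\alpha\|_\infty)\Theta_\mu+3R_\mu\Theta_\alpha .$$
By (3) and induction, the first bound holds with $\mu^j$ in place of $\xi$ for each $j\le k$. Hence it holds for $\xi$.

Next, $R_{\beta_j}h\le A2^kh$ by (1). Jensen's inequality then gives $\rho^2\le CR_{\beta_j}\rho^2$ for $\varepsilon\le1$. With Lemma 2(ii), we obtain $\rho^2\omega^2\le C\sum_jR_{\beta_j}(\rho^2\Gamma(U))$. Integration gives the second bound.

*Step 3: the middle term of (7).* We have $\operatorname{osc}(B^2)\le\omega(2\bar B+\omega)$. Lemma 2(i), (6), (8) and the boundedness of $\Theta_\xi$ give
$$|(\rho^2|\Pi\Delta_fU^2)|\le C\varepsilon\int\Theta_\xi^{1/2}\,\rho\omega\,(2\eta+\rho\omega)\,dx\le C\varepsilon\big(\sqrt{\mathcal D(\mathcal I+\mathcal E)}+\mathcal D\big).$$

*Step 4: the energy of $\eta$.* By (6),
$$\big(\eta(x)-\eta(xg)\big)_+\le2\varepsilon\,\eta(x)|\theta(x,g)|+\rho(x)\big(\bar B(x)-\bar B(xg)\big)_+. \tag{9}$$
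Put $x_i=x\gamma_i$, so that $|\bar B(x_{i+1})-\bar B(x_i)|\le\omega(x_i)$. Define
$$T(x)=\sum_{i=0}^n\rho(x_i)\omega(x_i)+2\varepsilon\sum_{i=0}^{n-1}\eta(x_i)|\theta(x_i,S_{i+1})| .$$
We show that the last term of (9) is at most $4T(x)$.

If $\rho(x_i)\ge\rho(x)/2$ and $\bar B(x_i)\ge\bar B(x)/2$ for all $i\le n$, this follows by summing the increments of $\bar B$.

Otherwise, let $j\le n$ be the first index at which one of these inequalities fails. Then $\eta(x)/2$ is bounded by one of
$$\rho(x)\sum_{i<j}\omega(x_i),\qquad \bar B(x)\sum_{i<j}\big(\rho(x_i)-\rho(x_{i+1})\big)_+ .$$
By the choice of $j$ and by (6), both are at most $2T(x)$. Since the last term of (9) is at most $\eta(x)$, the assertion follows.

Right invariance of $\lambda$ and (8) give $\mathbb E\|T\|^2\le C(1+|g|)^2\big(\mathcal D+\varepsilon^2(\mathcal I+\mathcal E)\big)$. By symmetry, $\mathcal E=\int\|(\eta-R_g\eta)_+\|^2d\mu(g)$. Since $\mu$ has a second moment, (9) yields $\mathcal E\le C\mathcal D+C\varepsilon^2(\mathcal I+\mathcal E)$. For small $\varepsilon$, therefore,
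$$\mathcal E\le C\mathcal D+C\varepsilon^2\mathcal I .$$

*Final step.* Substituting Steps 1, 3 and 4 into (7), we obtain
$$\tfrac d{dt}\|\eta\|^2\le-(2\varepsilon-C\varepsilon^2)\,\mathcal I-(\tfrac12-C\varepsilon)\,\mathcal D,$$
which is non-positive for small $\varepsilon$. $\square$

### 4.2. The stability theorem

**Theorem 1.** *Let $G$ be a second countable, compactly generated, locally compact group. Let $\mu,\nu$ be symmetric adapted probability measures on $G$. Assume that $\mu$ has a second moment and that $\nu$ has an exponential moment. For all neighbourhoods $V,V'$ there are $c,C>0$ such that*
$$\nu^{2n}(V)\le C\mu^{2n}(V')^c\qquad(n\ge1),$$
$$\nu_t(xV)\le C\mu_t(xV')^c\qquad(x\in G,\ t\ge\max(1,|x|)).$$
*In particular, if both measures have an exponential moment, then in the same ranges the ratios*
$$\frac{1-\log\mu^{2n}(V')}{1-\log\nu^{2n}(V)}\qquad\text{and}\qquad\frac{1-\log\mu_t(xV')}{1-\log\nu_t(xV)}$$
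*are bounded above and below by positive constants.*

**Proof.** Apply Proposition 2 to $\mu$, obtaining $\sigma$ and $f$. Apply it also to $\nu$, obtaining $f'$.

The measure $\alpha=\frac12(\sigma+\nu)$ is symmetric and adapted. It has an exponential moment because $\sigma$ has compact support. Since $\sigma\le4\bar\alpha$ and $\bar\nu\le2\bar\alpha$, both $f$ and $f'$ are attached to $\alpha$. Using Propositions 3 and 4 alternately, we get
$$\nu\lesssim f'\lesssim\alpha\lesssim f\lesssim\mu .$$
The first inequality now follows from Proposition 1(ii). The second follows from Lemma 1(iii), which absorbs the term $e^{-t}$. $\square$

## 5. Random walks on two groups of lamplighter type

We now show that Theorem 1 is optimal. The construction uses widely separated scales, as in [3, 8]. Letters are reused independently of Sections 3 and 4.

Put $m_1=128$, $m_{k+1}=2^{m_k}$ and $\ell_k=m_k^{10}$. Then $m_k$ divides $m_{k+1}$, and $m_{k+1}>100\,m_k\ell_k$. When $k$ is understood we write $m,\ell$. Constants do not depend on $k$.

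Let $X$ be the disjoint union of two copies $L,L'$ of $\mathbb Z$ and of the sets $X_k=\mathbb Z\times\mathbb Z/m_k\mathbb Z$. We call the $\mathbb Z$-coordinate of a point its *level*. Let $a$ be the permutation that raises every level by one. Let $b$ be the involution that makes the following exchanges, for all $k$ and $0\le y<m$, and fixes all other points:

- (E1) in $X_k$: $(-m,y)\leftrightarrow(-m,-y)$ and $(-2m,y)\leftrightarrow(-2m,1-y)$;
- (E2) in $X_k$: $(jm,y)\leftrightarrow(2jm,y)$, for odd $j$ with $0<2jm\le\ell$;
- (E3) $(10\ell,y)\in X_k\leftrightarrow10\ell(y+1)\in L$.

Put $Q=\langle a,b\rangle$. The *height* of $q\in Q$ is the integer by which $q$ translates $L'$.

We work inside $\mathbb F_2^X\rtimes Q$. Let $\iota\in\mathbb F_2^X$ be the indicator of the set of points $p_k=(0,0)\in X_k$, $k\ge1$. Let $\iota'$ be the indicator of $0\in L'$. Let $Y$ be the set of negative points of $L$, and let $Y'$ be the union of $Y$ and the positive points of $L'$. Define
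$$V=\mathbb F_2^{Y},\qquad G=\langle V,\iota,\iota',Q\rangle,\qquad V'=\mathbb F_2^{Y'},\qquad G'=\langle V',\iota,\iota',Q\rangle .$$

Each element of $Q$ changes $Y$ and $Y'$ by finitely many points. So $G$ and $G'$ have group topologies in which $V$ and $V'$, with their product topologies, are compact open subgroups. Both groups are compactly generated and second countable. The inclusion $G\to G'$ is continuous and has dense image.

Since $[aVa^{-1}:V]=2$, the group $G$ is **not unimodular**. The group $G'$ is **unimodular**: the subgroup $V'\cap aV'a^{-1}$ has index $2$ in both $V'$ and $aV'a^{-1}$, and the other generators lie in compact subgroups.

Let $u$ be the Haar probability of $V^+=V+\langle\iota,\iota'\rangle$, and $u'$ that of $V'+\langle\iota,\iota'\rangle$. Put $\chi=\frac12\delta_e+\frac16(\delta_a+\delta_{a^{-1}}+\delta_b)$ and
$$\nu=u*\chi*u,\qquad \nu'=u'*\chi*u' .$$
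These symmetric measures have locally constant densities, supported on compact open generating sets of $G$ and $G'$ respectively.

Condition on the $Q$-components $e=q_0,\dots,q_n$ of the $\nu$-walk, where $n\ge1$. Its position is then $wq_n$, with $w$ Haar distributed on the compact group $M=\sum_iq_iV^+q_i^{-1}$. Hence
$$\nu^n(Vq)=\mathbb E\big[\,1_{\{q_n=q\}}\,[M:V]^{-1}\big]\qquad(q\in Q),\qquad\text{and}\qquad [M:V]\le C^n. \tag{10}$$
For the $\nu'$-walk the corresponding group is $M+V'$, because the heights of the $q_i$ fill an interval containing $0$. Since $[M+V':V']\le[M:V]$, we get $\nu^n(V)\le\nu'^n(V')$.

**Lemma 3.** *For large $k$ and $n\ge m^{15}$, we have $\nu^n(V)\le\nu'^n(V')\le\exp(-cm^{11})$.*

**Proof.** Let $D=[0,\ell)\times\mathbb Z/m\mathbb Z\subset X_k$, so that $|D|=m^{11}$. A level in $[2m,\ell)$ can be at least halved with $O(m)$ letters, using (E2). Near level $0$, the second coordinate can be increased by one with $O(m)$ letters, using (E1). Thus each $x\in D$ equals $q_xp_k$ for a word $q_x$ of length at most $Cm^2$.

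Moving any other $p_i$ into $X_k$ takes more than $\ell$ letters. So, for large $k$, the restriction of $\iota_x=q_x\iota q_x^{-1}$ to $X_k$ is the indicator of $x$. The $\iota_x$ are therefore commuting involutions that are independent modulo $V'$.

We now compare traces, as in [6, 13]. Work in the space of right $V'$-invariant functions in $L^2(G')$, with $\lambda(V')=1$. Since $G'$ is unimodular, $\tau(T)=(T1_{V'}|1_{V'})$ is a finite trace on the operators that commute with left translations.

We have $R_{\nu'}\ge0$ and $\mathcal E_{\nu'}(v)=\|v-R_{u'}v\|^2+\mathcal E_\chi(R_{u'}v)$. Hence $\|v-R_sv\|^2\le C\mathcal E_{\nu'}(v)$ for $s\in\{a^{\pm1},b,\iota\}$. Put $\Delta_D=|D|^{-1}\sum_{x\in D}(I-R_{\iota_x})$. The triangle inequality gives
$$0\le R_{\nu'}\le I-cm^{-4}\Delta_D .$$
The inequalities $0\le T\le T'$ imply $\tau(T^n)\le\tau(T'^n)$, as one sees by differentiating along the segment from $T$ to $T'$. Therefore
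$$\nu'^n(V')\le\tau\big(e^{-cnm^{-4}\Delta_D}\big)=\Big(\frac{1+e^{-2cn/m^{15}}}2\Big)^{m^{11}} .\qquad\square$$

Next, let $\zeta$ be a symmetric probability measure of finite variance on $\langle a\rangle\cong\mathbb Z$, and put
$$\mu=u*\tfrac12(\chi+\zeta)*u .$$
This measure is symmetric, bi-invariant under $V^+$, and at least $\nu/2$. On $G$ it therefore has a bounded continuous density, bounded below on a generating neighbourhood. Viewed on $G'$, it is still adapted, but it is singular.

**Lemma 4.** *For large $k$, and all positive integers $i,N$ with $iN\ge20m^{11}$,*
$$\mu^{2\ell^3}(V')\ge\mu^{2\ell^3}(V)\ge\Big(\frac{\zeta(a^N)}{32}\Big)^{2i}\exp\big(-C_\zeta\,m^{10}\log^2m\big).$$

**Proof.** Write $b_j=a^jba^{-j}$. Let $D_1$ be the set of points of $X_k$ with level in $[-2\ell,2\ell]$. Let $D_2$ be the set of points of $L\cup L'\cup X_1\cup\dots\cup X_{k-1}$ with level in the same interval. Then $|D_2|\le C\ell\log m$.

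*Step 1: paths of bounded height.* Let $\Lambda=\langle b_j:|j|\le\ell\rangle$ and $F=\Lambda\{a^z:|z|\le\ell\}$. The group $\Lambda$ preserves $D_1$ and $D_2$. On $D_1$ it permutes the $4\ell+1$ levels and acts on each by a map $y\mapsto\pm y+y_0$.

Outside $D_1\cup D_2$, the generators $b_j$ of $\Lambda$ have disjoint supports. Indeed, within any one component of $X$, two distinct levels used by the remaining exchanges differ by more than $2\ell$. Hence
$$|F|\le(2\ell+1)\cdot(4\ell+1)!\,(2m)^{4\ell+1}\cdot|D_2|!\cdot2^{2\ell+1}\le e^{C\ell\log^2m}.$$
Also, $\Lambda$ fixes $a^zp_{k'}$ for $k'>k$ and $|z|\le\ell$. It follows that
$$M_F:=\sum_{q\in F}qV^+q^{-1}\subset\mathbb F_2^{Y\cup D_1\cup D_2}+\langle a^z\iota a^{-z}:|z|\le\ell\rangle. \tag{11}$$

The height of the $\mu$-walk is a symmetric walk on $\mathbb Z$ with finite variance. Start it anywhere in $[-\ell/2,\ell/2]$. By Donsker's theorem, with probability at least $c_\zeta$ it stays in $[-\ell,\ell]$ for $\ell^2$ steps and ends in $[-\ell/2,\ell/2]$. As long as the height stays in $[-\ell,\ell]$, the $\mu$-walk stays in $M_FF$. Therefore $\mu^{\ell^3}(M_FF)\ge e^{-C_\zeta\ell}$.

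*Step 2: conjugating most of $M_F$ into $V$.* Put
$$g_0=b_{-2\ell}b_{-2\ell+1}\cdots b_{2\ell}\,a^{10\ell},\qquad g=a^{-iN}g_0 .$$
Let $(z,y)\in D_1$. The factor $b_z$ exchanges $(10\ell+z,y)$ with $10\ell(y+1)+z\in L$, and the other factors $b_j$ fix both points. Since $iN\ge20\ell m$, we get $gD_1\subset Y$. Also, $g$ maps the points of $Y$ below level $-12\ell$ into $Y$. By (11),
$$[M_F:M_F\cap g^{-1}Vg]\le e^{C\ell\log m}.$$
So $VgM_FF$ is a union of at most $e^{C\ell\log^2m}$ cosets $Vx$.

*Final step.* After cancellation, $g_0$ is a word of length $j\le C\ell$. By (10) and $\mu\ge\nu/2$, we have $\mu^j(Vg_0)\ge e^{-C\ell}$. Since $Va^{-N}V=Va^{-N}$, we also have $\mu(Va^{-N})\ge\zeta(a^N)/32$. With $n=i+j+\ell^3$, this gives
$$\mu^n(VgM_FF)\ge\big(\zeta(a^N)/32\big)^i\,e^{-C_\zeta\ell}.$$
Finally, $\mu^{2\ell^3}(V)\ge\mu^{2n}(V)=\sum_{Vx}\mu^n(Vx)^2$, and Cauchy–Schwarz concludes the proof. $\square$

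**Theorem 2.** *Let $(H,U,\nu_0)$ be either the non-unimodular example $(G,V,\nu)$ or the unimodular example $(G',V',\nu')$. Put $n_k=m_k^{15}$. Then $\nu_0^{2n_k}(U)\le\exp(-cn_k^{11/15})$ for large $k$, and the following hold.*

*(i) For each $\delta>0$ there is a compactly supported, symmetric, adapted measure $\mu$ on $H$ such that, for all large $k$,*
$$\mu^{2n_k^2}(U)\ge\nu_0^{2n_k}(U)^\delta .$$

*(ii) For each $\varphi:\mathbb N\to[0,\infty)$ with $\varphi(r)=o(r)$, there is a symmetric adapted measure $\mu$ on $H$ such that*
$$\int\big(|x|^2+e^{\varphi(|x|)}\big)\,d\mu(x)<\infty\qquad\text{and}\qquad\frac{\log\mu^{2n_k^2}(U)}{\log\nu_0^{2n_k}(U)}\longrightarrow0 .$$

*When $H=G$, these measures have bounded continuous densities that are bounded below on a generating neighbourhood.*

**Proof.** The first assertion is Lemma 3. Note that $n_k^2=\ell^3$.

(i) Take $\zeta=\frac12(\delta_{a^N}+\delta_{a^{-N}})$ and $i=\lceil20m^{11}/N\rceil$. Lemma 4 gives
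$$-\log\mu^{2n_k^2}(U)\le\Big(\frac{40\log64}N+o(1)\Big)m^{11}.$$
Choose $N$ large in terms of $\delta$ and compare with Lemma 3.

(ii) We may assume that $\varphi$ is non-decreasing. Choose an integer $C_0$ with $|x|\le C_0(1+|j|)$ for $x\in V^+a^jV^+$. Take $\zeta(a^j)$ proportional to $(1+|j|)^{-4}e^{-\varphi(C_0(1+|j|))}$. The moment condition then holds. Lemma 4 with $i=1$ and $N=20m^{11}$ gives $-\log\mu^{2n_k^2}(U)=o(m^{11})$. $\square$

## 6. Conclusions and perspectives

By Theorem 1, the order of growth of $1-\log\mu^{2n}(V)$ is an invariant of any second countable, compactly generated, locally compact group. It can be computed from any symmetric adapted law with an exponential moment, for instance from a simple random walk on a finitely generated dense subgroup when one exists.

Theorem 2 shows how much of [6, Théorème 2] is necessarily lost without unimodularity, or without densities. Since $\mu^{2n}(U)$ is non-increasing, part (i) rules out every inequality $\mu^{2Cn}(U)\le Cn^C\nu_0^{2n}(U)$, even for compactly supported laws. Part (ii) shows that no subexponential moment condition, and in particular no second moment condition, ensures stability even of the logarithm. Under a second moment, only the lower bound of Theorem 1 survives. Off the diagonal, comparison up to constants already fails for Green functions on finitely generated groups [2].

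We leave two questions open. Does Theorem 1 hold for singular laws that are centered but not symmetric? On which unimodular groups is the return probability stable, without loss of a power, among all compactly supported symmetric adapted laws?
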